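\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Emax}{\mathbf{E}_{\lambda_{\max}}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\GP}{G^{\mathcal{P}}}
\newcommand{\Gbar}{\overline{G}}

\title[Largest Laplacian eigenvalue of a comparability graph]
{Largest Laplacian eigenvalue of a comparability graph: a short proof on the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iriarte's theorem on the top Laplacian eigenspace of a
comparability graph, by applying the Perron--Frobenius theorem to a matrix
indexed by one of Gallai's classes of edges.
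\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Let $G$ be a simple graph with vertex-set $[n]=\{1,\dots,n\}$, and write $N[i]$
for the set formed by the vertex $i$ and its neighbors. The \emph{Laplacian
matrix} $L$ of $G$ acts on $x\in\R^{[n]}$ by
\begin{equation}\label{eq:lap}
(Lx)_i=\sum_{k\in N[i]}(x_i-x_k).
\end{equation}
It is symmetric and positive-semidefinite, and its kernel consists of the
vectors that are constant on every connected component of $G$. We denote its
largest eigenvalue by $\lmax$ and the corresponding eigenspace by $\Emax$.

The use of eigenvectors of $L$ to study $G$ goes back to \citet{fiedler}, who
worked at the bottom of the spectrum; see \citet{brouwer} for the general
theory. At the top, it is classical that for a connected bipartite graph $\Emax$
is a line, spanned by a vector whose signs give the bipartition.
\citet{iriarte} extended this to connected \emph{comparability graphs}. Orient
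each edge towards the end where a generic $x\in\Emax$ is larger. Then the edges
left unoriented are those inside the blocks of the canonical partition of
\citet{gallai}, the remaining edges are oriented transitively, and each of their
transitive orientations arises in this way.

The only earlier proof that we know of is Iriarte's (we follow the arXiv version
and its numbering). It shows that $L$ preserves the cone of a transitive
orientation, finds eigenvectors in that cone by a limiting argument, examines
those on its boundary, and settles the graphs without proper non-trivial
connected modules. It then reduces the general case to that one. The reduction
needs a strict lower bound on $\lmax$, obtained from lemmas on bipartite and
complete multipartite graphs and from the monotonicity of eigenvalues under the
addition of edges.

We work instead with the \emph{differences} $x_j-x_i$ along the arcs of a
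transitive orientation. On these, $L$ acts as a symmetric matrix with
non-negative entries. When $G$ and its complement are connected, the
Perron--Frobenius theorem for an irreducible block of this matrix shows at once
that $\Emax$ is a line and in which direction it orients the edges. Constancy on
modules is then a consequence of the simplicity of $\lmax$. This removes the
invariant cone, the limit, the boundary analysis, the intermediate classes of
graphs and the comparisons with subgraphs. The case of a disconnected complement
is elementary, as it is in Iriarte's paper. Two of his auxiliary results
(Proposition~3.10 and Corollary~3.12) hold beyond comparability graphs; they are
not part of the theorem, and we neither use nor reprove them in that generality.

Several ingredients come from earlier work. The expansion \eqref{eq:diff} is the
one with which Iriarte proves the invariance of the cone, and the subspaces
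$R_A$ below are also his. Implication classes and Lemmas~\ref{lem:subst}
and~\ref{lem:class} belong to the theory of \citet{gallai}, for which see also
\citet[Chapter~5]{golumbic}; we include the proofs. Passing from $L$ to a matrix
on the edges is the device of \citet{anderson}, and applying the
Perron--Frobenius theorem to differences of coordinates is the method of
\citet{atkins} in spectral seriation. Our matrix is a diagonal block of the
\emph{graph Helmholtzian} \citep{lim}, whose non-negativity, irreducibility and
Perron vector are discussed by \citet{lu}. None of the results of these last
four papers is needed here.

Section~\ref{sec:bd} fixes the definitions and states the two facts that we take
without proof: the existence of the canonical partition, which the theorem
presupposes, and the Perron--Frobenius theorem. Section~\ref{sec:main} states
and proves the theorem. Section~\ref{sec:formula} records a formula for $\lmax$
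that the proof yields.

\section{Background and definitions.}\label{sec:bd}

From now on $G$ is connected and $n\geq2$. (A single vertex has no canonical
partition.) Thus $\lmax>0$, so every non-zero vector of $\Emax$ is non-constant
and has sum zero.

\subsection{Orientations and cones.}

An \emph{orientation} $O$ of $G$ is a set of \emph{arcs} containing exactly one
of $(i,j)$ and $(j,i)$ for each edge $\{i,j\}$. Its \emph{cone} is
$$C_O:=\{x\in\R^{[n]}: x_i\leq x_j\text{ for all }(i,j)\in O\}.$$
A vector $x$ \emph{increases along} $(i,j)$ if $x_i<x_j$, and it \emph{induces}
the partial orientation
$$O_x:=\{(i,j):\{i,j\}\text{ is an edge and }x_i<x_j\}.$$
The \emph{fibers} of $x$ are its non-empty level sets.

\subsection{Modular decomposition.}

A non-empty set $A\subseteq[n]$ is a \emph{module} if each vertex outside $A$ is
adjacent to all of $A$ or to none of it. It is \emph{proper} if $A\neq[n]$, and
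\emph{connected} if the induced subgraph $G[A]$ is. Two disjoint sets are
\emph{completely adjacent} if all edges between them are present. We write
$\Gbar$ for the complement of $G$. When $G$ and $\Gbar$ are both connected, the
maximal proper modules partition $[n]$ \citep{gallai}.

\begin{defn}\label{defn:part}
The \emph{canonical partition} $\Part$ of $G$ has as its \emph{blocks} the
maximal proper modules if $\Gbar$ is connected, and the vertex-sets of the
components of $\Gbar$ otherwise. An edge or arc is \emph{cross} if its ends lie
in different blocks. The \emph{copartition subgraph} $\GP$ is the graph on $[n]$
formed by the cross edges.
\end{defn}

In both cases the blocks are proper modules, and a cross edge exists because $G$
is connected.

\subsection{Comparability graphs.}

An orientation $O$ is \emph{transitive} if $(i,j),(j,k)\in O$ implies
$(i,k)\in O$, and a \emph{comparability graph} is a graph that has such an
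orientation. Transitivity survives reversing all arcs and restricting to an
induced subgraph.

\begin{lem}\label{lem:subst}
The union of a transitive orientation $T$ of $\GP$ with transitive orientations
of the graphs $G[A]$, $A\in\Part$, is a transitive orientation of $G$.
\end{lem}

\begin{proof}
Let $(i,j)$ and $(j,k)$ be in the union. If both or neither are cross, then
$(i,k)$ is in the union by hypothesis. Otherwise, by symmetry, assume that $i,j$
lie in one block and $(j,k)\in T$. That block is a module, so $\{i,k\}$ is a
cross edge. If $(k,i)\in T$, then $(j,i)\in T$, although $\{i,j\}$ is not cross.
Hence $(i,k)\in T$.
\end{proof}

\begin{defn}\label{defn:link}
Two edges (or arcs) are \emph{linked} if they share exactly one end and their
other ends are non-adjacent. The \emph{implication classes} of a transitive
orientation $O$ are the connected components of the graph on $O$ in which linked
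arcs are joined.
\end{defn}

Directly from the definition of transitivity:
\begin{equation}\label{eq:force}
\text{\emph{linked arcs of $O$ both enter, or both leave, their common end.}}
\end{equation}

\begin{lem}\label{lem:class}
The edges of an implication class $F$ form a connected graph, and its vertex-set
$S$ is a module of $G$.
\end{lem}

\begin{proof}
The graph is connected because linked edges meet. Suppose that $k\notin S$ has
both a neighbor and a non-neighbor in $S$. Then $k$ is adjacent to exactly one
end of some edge of $F$. The edge from $k$ to that end is linked to an edge of
$F$, so $k\in S$, a contradiction.
\end{proof}

\subsection{Linear algebra.}

The \emph{dimension} of a cone is that of its linear span. A \emph{random unit
vector} of $\Emax$ is one drawn uniformly from its unit sphere. It almost surely
avoids any given proper subspace of $\Emax$, and it lies with positive
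probability in any given non-empty cone that is open in $\Emax$. Our one
spectral tool is the following; see \citet[Section~2.2]{brouwer}.

\begin{thm}[Perron--Frobenius]\label{thm:pf}
Let $M$ be a real symmetric matrix with non-negative entries that is
irreducible, meaning that its non-zero off-diagonal entries define a connected
graph on the index set. Then the largest eigenvalue of $M$ is simple and has an
eigenvector with all entries positive.
\end{thm}

\section{Largest eigenvalue of a comparability graph.}\label{sec:main}

This section proves the following result, Theorem~3.1 of \citet{iriarte}.

\begin{thm}[Iriarte]\label{thm:main}
Let $G$ be a connected comparability graph on $n\geq2$ vertices, with canonical
partition $\Part$.
\begin{itemize}
\item[{\bf i.}] $\dim(C_O\cap\Emax)=\dim\Emax$ for every transitive orientation
$O$ of $G$.
\item[{\bf ii.}] The cones $C_O$ of the transitive orientations of $G$ cover
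$\Emax$.
\item[{\bf iii.}] For a random unit vector $x\in\Emax$, almost surely:
\begin{itemize}
\item[{\bf 1.}] Each block of $\Part$ is contained in a fiber of $x$.
\item[{\bf 2.}] Completely adjacent blocks lie in different fibers.
\item[{\bf 3.}] $O_x$ is a transitive orientation of $\GP$, which is therefore a
comparability graph.
\item[{\bf 4.}] Each transitive orientation of $\GP$ occurs as $O_x$ with
positive probability.
\item[{\bf 5.}] For each fiber $\xi$, the graph $G[\xi]$ is a disjoint union of
comparability graphs $G[B_1],\dots,G[B_k]$, with every $B_i$ a connected module
of $G$.
\item[{\bf 6.}] The number of transitive orientations of $G$ is two if and only
if $\dim\Emax=1$ and all fibers of $x$ are independent sets.
\end{itemize}
\item[{\bf iv.}] $\dim\Emax=1$ if $\Gbar$ is connected, and $\dim\Emax=p-1$ if
$\Gbar$ has $p\geq2$ components.
\end{itemize}
\end{thm}

We begin by transferring $L$ to the arcs. Let $F$ be an implication class of a
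transitive orientation $O$. Define $D:\R^{[n]}\to\R^F$ and the $F\times F$
matrix $M$ as follows, where $e=(i,j)$:
\begin{equation}\label{eq:DM}
(Dx)_e:=x_j-x_i,\qquad
M_{ee'}:=\begin{cases}
|N[i]\cap N[j]|&\text{if $e'=e$,}\\
1&\text{if $e'$ is linked to $e$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The matrix $M$ is symmetric and non-negative, and it is irreducible by the
definition of a class.

\begin{lem}\label{lem:inter}
$DL=MD$, and hence $LD^{\top}=D^{\top}M$.
\end{lem}

\begin{proof}
For $e=(i,j)\in F$, subtracting two instances of \eqref{eq:lap} gives
\begin{equation}\label{eq:diff}
\begin{split}
(Lx)_j-(Lx)_i={}&|N[i]\cap N[j]|\,(x_j-x_i)\\
&+\sum_{k\in N[j]\setminus N[i]}(x_j-x_k)
 +\sum_{k\in N[i]\setminus N[j]}(x_k-x_i).
\end{split}
\end{equation}
By \eqref{eq:force}, the arcs linked to $e$ are exactly the $(k,j)$ with
$k\in N[j]\setminus N[i]$ and the $(i,k)$ with $k\in N[i]\setminus N[j]$, and
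they all belong to $F$. So the right side is $(MDx)_e$. The second identity is
the transpose of the first.
\end{proof}

All the spectral content of Theorem~\ref{thm:main} is in the next statement.

\begin{prop}\label{prop:key}
Let $O$ be a transitive orientation of $G$. Then:
\begin{itemize}
\item[{\bf a.}] Every vector of $\Emax$ is constant on each block.
\item[{\bf b.}] Some vector of $\Emax$ increases along every cross arc of $O$.
\item[{\bf c.}] $\dim\Emax$ is as stated in Theorem~\ref{thm:main}.{\bf iv}.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Case 1: $\Gbar$ is connected.}

Let $h_j$ be the number of arcs of $O$ that enter $j$. By transitivity, $h$
increases along every arc of $O$. Take a cross arc $e$, and let $F$ be its
class. The vertex-set of $F$ is a module by Lemma~\ref{lem:class}. It lies in no
block, so it is not proper. Thus $F$ forms a connected spanning subgraph of $G$,
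and $D$ is injective on $\Emax$.

\smallskip
\emph{Step 1: Parts {\bf b} and {\bf c}.}
Let $\mu$ be the largest eigenvalue of $M$, let $f$ be a positive eigenvector
for it, and put
$$y:=D^{\top}f.$$
Then $\langle y,h\rangle=\langle f,Dh\rangle>0$, so $y\neq0$. By
Lemma~\ref{lem:inter} we have $Ly=\mu y$, so $\mu\leq\lmax$. By the same lemma,
every non-zero $x\in\Emax$ gives an eigenvector $Dx$ of $M$ with eigenvalue
$\lmax$, so $\lmax\leq\mu$. Hence $\mu=\lmax$. As $\mu$ is simple, $D$ embeds
$\Emax$ in the line $\R f$, and therefore
$$\Emax=\R y.$$
Moreover, $Dy$ is a \emph{positive} multiple of $f$, because
$\langle f,Dy\rangle=\|y\|^2>0$. So $y$ increases along all arcs of $F$, among
them $e$. Finally, the conditions $\Emax=\R y$ and $\langle y,h\rangle>0$
determine $y$ up to a positive factor, and they do not involve $e$. Thus the
same $y$ increases along every cross arc of $O$.

\smallskip
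\emph{Step 2: Part {\bf a}.}
For a block $A$, let $R_A$ be the space of vectors that vanish outside $A$ and
have sum zero. If $x\in R_A$, then $Lx$ has sum zero, and for $k\notin A$,
$$(Lx)_k=-\sum_{i\in A\cap N[k]}x_i=0,$$
since $A\cap N[k]$ is empty or equal to $A$. So the symmetric matrix $L$
preserves $R_A$, and hence commutes with the orthogonal projection onto it. The
projection $y'$ of $y$ therefore lies in $\Emax=\R y$.

As $\Gbar$ is connected, some $w\notin A$ has a non-neighbor in the module $A$,
and so has no neighbor in $A$. Take an arc of $F$ incident with $w$. Both its
ends are outside $A$, so $y'$ vanishes at both, whereas $y$ takes different
values at them. This forces $y'=0$, which says that $y$ is constant on $A$.

\medskip
\emph{Case 2: $\Gbar$ has $p\geq2$ components.}

On vectors of sum zero, $L=nI-\overline{L}$, where $\overline{L}$ is the
Laplacian of $\Gbar$. Now $\overline{L}$ is positive-semidefinite, and its
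kernel consists of the vectors constant on the blocks. So $\lmax=n$, and $\Emax$
is the space of all such vectors with sum zero. This gives {\bf a} and {\bf c}.

Any two blocks $A,A'$ are completely adjacent. Moving one end of an edge between
them along an edge of $\Gbar$ produces a linked edge. Since $\Gbar[A]$ and
$\Gbar[A']$ are connected, \eqref{eq:force} shows that all arcs between $A$ and
$A'$ point the same way. Being transitive, $O$ thus orders the blocks linearly.
For {\bf b}, give the blocks increasing values in this order and subtract the
mean.
\end{proof}

It remains to read off the individual assertions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a transitive orientation $O$ of $G$, let
$$U_O:=\{x\in\Emax: x\text{ increases along every cross arc of }O\}.$$
By Proposition~\ref{prop:key}, this is a non-empty cone, open in $\Emax$ and
contained in $C_O$. That proves {\bf i}. Parts {\bf iii.1} and {\bf iv} are
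Proposition~\ref{prop:key}.{\bf a} and {\bf c}.

Call $x\in\Emax$ \emph{generic} if $x_i\neq x_j$ for every cross edge $\{i,j\}$.
Since $U_O\neq\emptyset$, each equation $x_i=x_j$ of this kind defines a proper
subspace of $\Emax$. So generic vectors are dense, and a random unit vector is
almost surely generic. Let $x$ be generic. Then {\bf iii.2} holds, and $O_x$
orients exactly the cross edges.

\begin{itemize}
\item[-] {\bf iii.3.} Let $(i,j),(j,k)\in O_x$. Since $x_i<x_k$, we need only
check that $i$ and $k$ are adjacent. If $\Gbar$ is disconnected, this holds
because they lie in different blocks. If $\Gbar$ is connected, then $\Emax$ is a
line, so $x\in U_O$ after possibly reversing $O$. Then $O_x\subseteq O$, and $O$
is transitive.

\item[-] {\bf iii.4} and {\bf ii.} By Lemma~\ref{lem:subst}, every transitive
orientation $T$ of $\GP$ extends to a transitive orientation $O$ of $G$. The
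vectors of $\Emax$ that induce $T$ are exactly those of $U_O$, which gives
{\bf iii.4}. Taking $T=O_x$ shows that each generic $x$ lies in some $C_O$. The
union of these finitely many cones is closed, so {\bf ii} follows.

\item[-] {\bf iii.5.} A fiber $\xi$ is a union of blocks and spans no cross
edge. So the vertex-set $B$ of a component of $G[\xi]$ is that of a component of
$G[A]$ for some block $A$. Vertices of $A\setminus B$ have no neighbor in $B$,
and $A$ is a module, so $B$ is a module. As an induced subgraph of $G$, the
graph $G[B]$ is a comparability graph.

\item[-] {\bf iii.6.} Suppose that some block $A$ spans an edge. Then its fiber
is not independent. Also, reversing transitive orientations of $G[A]$ and of
$\GP$ independently in Lemma~\ref{lem:subst} gives four transitive orientations
of $G$, so both sides of the equivalence fail. Otherwise $G=\GP$, and all fibers
are independent. If $\dim\Emax=1$, then by {\bf iii.3--4} the transitive
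orientations of $G$ are exactly $O_x$ and $O_{-x}$. If $\dim\Emax>1$, then by
{\bf iv} the graph $G$ is complete $p$-partite with $p\geq3$, and the orderings
of its blocks give $p!>2$ transitive orientations.\qedhere
\end{itemize}
\end{proof}

\section{A formula for the largest eigenvalue.}\label{sec:formula}

The equality $\mu=\lmax$ from Step~1 is worth stating separately.

\begin{cor}
Let $G$ be a comparability graph on $n\geq2$ vertices such that $G$ and $\Gbar$
are connected, and let $F$ be the implication class of a cross arc in a
transitive orientation. Then $\lmax$ is the largest eigenvalue of the matrix $M$
of \eqref{eq:DM}, and if $f$ is a positive eigenvector of $M$ for it, then
$D^{\top}f$ spans $\Emax$.
\end{cor}

For a bipartite graph, any two edges that meet are linked, so $M$ is $2I$ plus
the adjacency matrix of the line graph, and we recover the classical picture.
For an example with a triangle, take the transitive orientation with arcs
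$$(3,1),\quad(4,1),\quad(2,1),\quad(2,5),\quad(2,3).$$
Two of these arcs are linked exactly when they are consecutive in the list. So
$M$ is tridiagonal, with diagonal $(3,2,3,2,3)$ and ones next to it. Its largest
eigenvalue is $\lmax=(5+\sqrt{13})/2$, with eigenvector
$f=(1,\lmax-3,2,\lmax-3,1)$. Hence $\Emax$ is spanned by
$$D^{\top}f=(\lmax,\,-\lmax,\,0,\,3-\lmax,\,\lmax-3),$$
which increases along all five arcs.

\end{document}
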